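\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}
\crefname{protocol}{Protocol}{Protocols}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prep}{\mathsf{Prep}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Fold}{\mathsf{Fold}}
\newcommand{\Pattern}{\mathsf{Pattern}}
\DeclareMathOperator{\tr}{tr}

\title{On-Chip Verified Quantum Computation\\ without Assuming Secret-Independent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\bfseries
On-chip verification checks the output of a quantum computer without quantum communication, but assumes that preparation noise does not depend on which states are prepared. We remove this assumption. Our protocol is sound when the preparation outputs an arbitrary unknown state of the $N$-qubit register, depending on all preparation secrets at once, and the rest of the device is adversarial. It uses no tomography and no additional qubits. It reaches soundness error $\varepsilon$ in $O(\log(1/\varepsilon))$ rounds and tolerates a constant rate of failed tests, with constants that do not deteriorate as $N$ grows.

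The main tool is a set of calibration rounds. If they fail with probability $f$, the whole register is within infidelity $O(f)+2^{-\Omega(N)}$ of a secret-independent preparation. Traps alone cannot certify this: an over-rotation of infidelity $O(1/N)$ per qubit can pass every trap and make the existing protocol accept a wrong answer.

The price is a lower tolerated failure rate. For deterministic computations on large bipartite graphs we prove $1.5\times10^{-4}$ per round, compared with $25\%$ when secret-independency is assumed.
\end{abstract}

\section{Introduction}

A quantum computer is most useful when its answers cannot be checked classically. Verifiable blind quantum computation provides a check by hiding the computation among tests with known outcomes \cite{BFK,FK,LMKO}. Its security rests on a trusted Client who sends secret single-qubit states to the Server, and most processors have no such quantum interface.

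Gustiani et al.\ \cite{source} moved the preparation of these states onto the Server's chip. They prove exponentially small soundness error under two assumptions: the classical control is honest, and the preparation noise is one channel, independent of the secret description of the states. The second assumption is not met exactly, since different states are made by different pulses. Their tomography gives a secret dependency of $0.011$ per qubit, and their bound charges this amount for every qubit prepared. That bound is trivial after $91$ preparations, which is less than two rounds of their largest experiment. They leave tighter bounds open. Later work still relies on characterised preparations \cite{AKG}, or on a stochastic leakage model and redundant qubits \cite{plug}.

We show that secret-independency can be certified by the verification run itself. We assume only that the preparation of $N$ qubits hands over $N$ qubits and nothing else. Their state may be an arbitrary function of all the preparation secrets. This covers miscalibration, drift, and secret-dependent crosstalk that entangles the register. The computation rounds and traps are those of \cite{source}. We add calibration rounds which use the same single-qubit states and at most $N-1$ two-qubit gates. To our knowledge, no earlier protocol is sound for an uncharacterised preparation while using no additional qubits and a number of rounds independent of the size of the computation.

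The difficulty is that tiny errors on many qubits add up, so certifying each qubit to constant accuracy is useless. Our central test merges a random subset of the register into one qubit, and checks that its phase is the signed sum of the secret angles. A Fourier argument shows that this one test controls the error of the entire register.

\Cref{sec:background} fixes notation and reviews earlier work. \Cref{sec:protocol} gives the protocol and its security theorem, which rests on the certification result of \cref{sec:certify}. \Cref{sec:limits} examines why the new tests and the remaining assumption are needed, and \cref{sec:conclusion} concludes. All results are analytical.

\section{Background}
\label{sec:background}

We recall the model of computation in \cref{sec:mbqc}, place our result among existing schemes in \cref{sec:earlier}, and introduce the distance used in the proofs in \cref{sec:distance}.

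\subsection{Measurement-Based Quantum Computation}
\label{sec:mbqc}

Let $G=(V,E)$ be a graph with $N$ vertices, and put $D=2^N$ and $\omega=e^{i\pi/4}$. Angles are multiples of $\pi/4$, written as elements of $\Z_8$. For $\theta\in\Z_8^V$ define
\[
R_\theta=\sum_{z\in\{0,1\}^V}\omega^{\theta\cdot z}\proj{z},
\qquad
\ket{+_\theta}=R_\theta\ket{+}^{\otimes N}.
\]
Bit strings are treated as integer vectors, except under $\oplus$. Measuring a qubit at angle $\delta$ returns $b$ upon projection onto $\ket{+_{\delta+4b}}$. A Hadamard on every qubit converts these conventions to the YZ-plane conventions of \cite{source}.

The graph state $\ket G$ is the joint $+1$ eigenvector of the operators $K_v=X_v\prod_{u\sim v}Z_u$. A pattern \cite{RB} measures its qubits in a fixed order, with outcomes $\sigma\in\{0,1\}^V$. The angle $\phi_v(\sigma)\in\Z_8$ depends only on earlier outcomes, and incorporates the classical input and the flow corrections. The output $y(\sigma)$ equals the correct value $y^*$ with probability at least $1-p$, where $p<1/2$. We fix a proper colouring $V_1,\dots,V_k$ of $G$ with $k\ge2$, and write $J_i=V\setminus V_i$.

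\subsection{Verification with Imperfect Devices}
\label{sec:earlier}

\paragraph{Imperfect preparations.}
The protocol of \cite{source} adapts that of Leichtle et al.\ \cite{LMKO}, in which computation rounds are mixed with trap rounds on the same graph. Acalapati, Kashefi and Gustiani \cite{AKG} give bounds for such protocols when the preparations are product states with a characterised secret dependency. Kashefi et al.\ \cite{KLMO} replace trusted preparations by trusted gates. Kapourniotis et al.\ \cite{plug} obtain fault-tolerant verification when each operation is either ideal or, with some probability, fully compromised, at the cost of an overhead that grows with the computation. Their model allows leaks outside the register. Ours instead allows coherent and correlated secret dependency in every preparation, so neither contains the other.

\paragraph{Self-testing.}
Device-independent verification needs separated devices, and its first versions had polynomial overhead \cite{GKW,HPF,HH}. Robustness independent of the number of qubits is known for entangled provers \cite{NV,leash} and under cryptographic assumptions \cite{Zhang,HN}. Under a dimension bound one can self-test states \cite{Tavakoli,MO,Navascues} and gate sets \cite{Noller}, but the general robustness bounds for states depend on the dimension. Our \cref{thm:rigidity} has explicit constants, uniform in the dimension $2^N$, and the honest preparation is always a product of single-qubit states.

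\paragraph{Ideas we borrow.}
Merging rotated qubits so that their angles add is a gadget of Dunjko and Kashefi \cite{DK}, also used in \cite{plug}. Zhang \cite{Zhang} tests many phases collectively, and uses a test with an angle offset, in the random oracle model. Committing to a pair of strings before a challenge is familiar from \cite{BCMVV}, and our Fourier analysis is in the spirit of linearity testing \cite{BLR,NV}. \Cref{lem:traps} is a version of the known relation between traps and stabiliser tests \cite{HM}. Our contribution is the proof that such tests certify the full register from its dimension alone, and the protocol that follows.

\subsection{Distance between Preparations}
\label{sec:distance}

Let $F$ be the fidelity, normalised so that $F(\psi,\psi')=|\langle\psi|\psi'\rangle|^2$. For jointly distributed random states put $\Delta(\rho,\rho')=\sqrt{1-\E F(\rho,\rho')}$.

\begin{lemma}\label{lem:replace}
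For any random operator $0\le A\le I$, jointly distributed with $\rho$ and $\rho'$,
\[
\sqrt{\E\tr A\rho}\le\sqrt{\E\tr A\rho'}+\Delta(\rho,\rho').
\]
On pure states, $\Delta$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
By Uhlmann's theorem we may take the states to be pure. Write $\psi=\langle\psi'|\psi\rangle\psi'+\chi$, where $\|\chi\|^2=1-F$. Then $\|A^{1/2}\psi\|\le\|A^{1/2}\psi'\|+\|\chi\|$, and Minkowski's inequality gives the first claim. For the second, take $A=I-\proj{\psi''}$.
\end{proof}

Thus replacing the prepared states changes the square root of the probability of any event in a round by at most $\Delta$.

\section{Self-Calibrating On-Chip Verification Protocol}
\label{sec:protocol}

We divide the Server's device into the \emph{Source}, which prepares the register, and the \emph{Processor}, which does everything afterwards. The Client is classical.

The Source receives an instruction $s=(J,d,\theta)$, where $J\subseteq V$ is the set of dummy vertices, $d\in\{0,1\}^J$ and $\theta\in\Z_8^{V\setminus J}$. Ideally it prepares $\ket s=\ket d\otimes\ket{+_\theta}$. We write $\Prep(J)$ for the instruction with uniformly random $d$ and $\theta$. The Processor is then asked to perform one of three routines.

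\begin{description}
\item[$\Pattern$:] Apply $\mathrm{CZ}$ along every edge. For each $v$ in order, receive $\delta_v$, measure $v$ at that angle, and return the outcome $b_v$.
\item[$\Read(J)$:] Receive $\delta\in\Z_8^{V\setminus J}$. Measure $J$ in the computational basis and every other $v$ at angle $\delta_v$. Return the outcomes $b\in\{0,1\}^V$.
\item[$\Fold$:] Receive a nonzero $a\in\{0,1\}^V$, and let $v_0$ be the first vertex in its support. Apply a CNOT from $v_0$ to every other vertex in the support. Measure all qubits except $v_0$ in the computational basis, and return the outcomes as a string $z$ with $z_{v_0}=0$. Then receive $\delta\in\Z_8$, measure $v_0$ at that angle, and return the outcome $b$.
\end{description}

The first half of $\Fold$ projects onto the span of $\ket z$ and $\ket{z\oplus a}$. On input $\ket{+_\theta}$ it leaves $v_0$ in the state $\ket{+_t}$, where
\begin{equation}\label{eq:t}
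t=\theta\cdot\big((z\oplus a)-z\big)\bmod 8 .
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|l|l|l|l|}
\hline
$j$ & $c_j$ & Source & Processor & Angles sent & The test passes if\\
\hline
1 & 5 & $\Prep(V)$ & $\Read(V)$ & none & $b=d$\\
2 & 4 & $\Prep(\emptyset)$ & $\Read(\emptyset)$ & $\theta_v+4r_v$ & $b=r$\\
3 & 4 & $\Prep(V)$ & $\Fold$ & uniform & $d\in\{z,z\oplus a\}$\\
4 & 4 & $\Prep(\emptyset)$ & $\Fold$ & $t+4r$ & $b=r$\\
5 & 1 & $\Prep(\emptyset)$ & $\Read(\emptyset)$ & $\theta_v+1+4r_v$ & $b_v=r_v$ for more than $N/2$ vertices\\
6 & 1 & $\Prep(V)$ & $\Read(J_i)$ & uniform & $b=d$ on $J_i$\\
7 & 1 & $\Prep(\emptyset)$ & $\Read(J_i)$ & $\theta_v+4r_v$ & $b=r$ on $V_i$\\
8 & 1 & $\Prep(J_i)$ & $\Read(J_i)$ & $\theta_v+4r_v$ & $b=d$ on $J_i$ and $b=r$ on $V_i$\\
\hline
9 & 1 & $\Prep(J_i)$ & $\Pattern$ & $\theta_v+4r_v$ on $V_i$, & $b_v=r_v\oplus\bigoplus_{u\sim v}d_u$\\
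 & & & & uniform on $J_i$ & for all $v\in V_i$\\
\hline
\end{tabular}
\caption{\textbf{Test rounds.} Tests 1--8 are calibration rounds, and test 9 is the trap round of \cite{LMKO,source}. The colour $i$, the nonzero string $a$ and the pad bits $r$ are fresh and uniform. The angle $t$ is given by \cref{eq:t}. The weights $c_j$ sum to $22$.}
\label{tab:tests}
\end{table}

\begin{protocol}[Self-calibrating on-chip verification]\label{prot:main}
The parameters are the number of rounds $n$ and a tolerated failure rate $w\in(0,1)$.
\begin{enumerate}
\item The rounds are run in sequence. A fresh fair coin decides the type of each.
\begin{enumerate}
\item In a \emph{computation round} the Client requests $\Prep(\emptyset)$ and $\Pattern$. It sends $\delta_v=\theta_v+\phi_v(\sigma)+4r_v$ with uniform bits $r_v$, sets $\sigma_v=b_v\oplus r_v$, and records $y(\sigma)$.
\item In a \emph{test round} the Client runs test $j$ of \cref{tab:tests} with probability $c_j/22$.
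\end{enumerate}
A missing or malformed answer is replaced by zeros. No round is discarded or redone.
\item If more than $wn/2$ tests have failed, the Client aborts.
\item Otherwise the Client outputs the value recorded in more than half of the computation rounds, and aborts if there is none.
\end{enumerate}
\end{protocol}

An ideal device passes every test except test 5 with certainty. In test 5 each bit disagrees independently with probability $\sin^2(\pi/8)$. By the Chernoff bound, at least $N/2$ of $N$ independent events of this probability occur with probability at most
\begin{equation}\label{eq:chernoff}
\big(2\sin(\pi/8)\cos(\pi/8)\big)^N=2^{-N/2}.
\end{equation}

The \emph{history} of a round consists of all earlier instructions and answers, together with any classical variable fixed before the round begins, such as a drifting calibration. The Source and the Processor may both depend on it arbitrarily. Put $\kappa_N=6\,(8/9)^{N/2}$.

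\begin{theorem}[Security without secret-independency]\label{thm:main}
Suppose that
\[
\gamma:=\frac12-\Big(\sqrt p+(1+\sqrt k)\big(22\sqrt w+\kappa_N\big)\Big)^2>0 .
\]
Then \cref{prot:main} accepts an output other than $y^*$ with probability at most $\exp(-\gamma^2wn/9)$, under the following assumptions.
\begin{enumerate}
\item The classical control is honest. Within a round, the Source receives only $s$, and the Processor receives only the name of its routine and that routine's inputs. In particular, the angles sent are computed classically, and the hardware does not see their summands.
\item The Source hands over only the register. That is, conditioned on the history, it outputs some density operator $\rho_s$ on $(\mathbb C^2)^{\otimes N}$, and the Processor's memory is independent of $s$ and in tensor product with the register.
\end{enumerate}
Moreover, suppose that every round, conditioned on its history and type, is within total variation distance $q$ of an ideal round, where $q+2^{-N/2}<w$. Then the Client outputs $y^*$ with probability $1-e^{-\Omega(n)}$.
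\end{theorem}

Nothing is assumed about the map $s\mapsto\rho_s$ or about the Processor's operations. The noise model of \cite{source} is the special case $\rho_s=\proj s$, with the secret-independent channel regarded as part of the Processor. As there, we claim verifiability and not blindness.

The theorem follows from an inequality for a single round, which we prove in \cref{sec:certify}.

\begin{proposition}\label{prop:round}
Make Assumptions 1 and 2 and fix the history. Let $W$ be the probability that a computation round records a wrong value, and $f$ the probability that a test round fails. Then
\begin{equation}\label{eq:round}
\sqrt W\le\sqrt p+(1+\sqrt k)\big(22\sqrt f+\kappa_N\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of \cref{thm:main}]
The square of the right-hand side of \cref{eq:round} is a nonnegative, increasing and concave function of $f$. Soundness therefore follows from \cref{lem:many} in \cref{app:many}.

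For completeness, put $q'=q+2^{-N/2}$. Conditioned on its history, a round is a failed test with probability at most $q'/2$. By the Azuma--Hoeffding inequality, step 2 aborts with probability at most $e^{-n(w-q')^2/2}$. Now count a correct computation round as $1$, a wrong one as $-1$, and a test as $0$. Each term has conditional mean at least $\frac12-p-q$, which is positive because $\gamma>0$ implies $p+w<\frac12$. The sum is therefore positive except with probability $e^{-n(1/2-p-q)^2/2}$.
\end{proof}

For example, take $k=2$, $p=0$ and any $N\ge100$. Then $\kappa_N<0.017$, and every $w\le1.5\times10^{-4}$ is admissible. For any fixed $k$ and $p$, there is likewise one $w>0$ which works for all $N$ above a constant, and smaller patterns can be padded with isolated vertices. Hence $O(\log(1/\varepsilon))$ rounds give soundness error $\varepsilon$, whatever the size of the computation.

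The tests do not involve the angles $\phi$. So \cref{eq:round} also turns $f$ into a benchmark for all patterns on $G$ at once, as in \cite{source}, and now without tomography.

\section{Certifying the Protocol Requirements}
\label{sec:certify}

\Cref{sec:rigidity} shows that the calibration rounds force the Source to be nearly secret-independent. \Cref{sec:traps} shows that the traps then control the computation.

Throughout, the history is fixed, and $x_j^2$ is the failure probability of test $j$. For each routine and each fixed sequence of inputs, the Processor's answers are described by a POVM on the register which does not depend on $s$. Applying one unitary, or complex conjugation, to all states and POVM elements changes no probability. We call this a \emph{change of frame}.

\subsection{Secret-Independency}
\label{sec:rigidity}

\begin{theorem}[Certified secret-independency]\label{thm:rigidity}
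Let the Source emit pure states $\psi_s$, and put $\Gamma=\kappa_N+\sum_{j=1}^8c_jx_j$. If $\Gamma<4/9$, there is a unitary or antiunitary $U$, independent of $s$, such that
\[
\Delta\big(\psi_s,U\ket s\big)\le\Gamma .
\]
This holds both for $s$ drawn from $\Prep(\emptyset)$ and for $s$ drawn from $\Prep(J_i)$ with uniform $i$.
\end{theorem}

We use two lemmas. The first is where the dimension enters.

\begin{lemma}\label{lem:basis}
Let $\psi_1,\dots,\psi_D$ be unit vectors in $\mathbb C^D$, and let $\{M_b\}_{b=1}^D$ be a POVM. There is an orthonormal basis $\{e_b\}$ with $\sum_b|\langle e_b|\psi_b\rangle|^2\ge\sum_b\bra{\psi_b}M_b\ket{\psi_b}$.
\end{lemma}

\begin{proof}
Put $p_b=\bra{\psi_b}M_b\ket{\psi_b}$ and $g_b=M_b\psi_b/\sqrt{p_b}$, with $g_b=0$ if $p_b=0$. Then $|\langle g_b|\psi_b\rangle|^2=p_b$, and $\proj{g_b}\le M_b$ by Cauchy--Schwarz. So the square matrix with columns $g_b$ is a contraction. By its singular value decomposition it is an average of two unitaries. The function $\sum_b|\langle g_b|\psi_b\rangle|^2$ is convex in the matrix, so one of these unitaries does at least as well.
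\end{proof}

The second analyses the $\Fold$ routine and is proved in \cref{app:fold}.

\begin{lemma}\label{lem:fold}
Let $e_\theta$, for $\theta\in\Z_8^V$, be vectors such that $\{e_{\theta+4r}\}_{r\in\{0,1\}^V}$ is an orthonormal basis for every $\theta$. Suppose a Processor fails test 3 with probability at most $\alpha^2$ on the states $\ket d$, and fails test 4 with probability at most $\beta^2$ on the states $e_\theta$. Then there are an odd $m\in\Z_8$ and a diagonal unitary $U$ such that
\[
\Delta\big(e_\theta,U\ket{+_{m\theta}}\big)\le2\sqrt3\,\alpha+2\sqrt2\,\beta+\kappa_N .
\]
\end{lemma}

\begin{proof}[Proof of \cref{thm:rigidity}]
Write $\psi_d$ for the states of $\Prep(V)$ and $\psi_\theta$ for those of $\Prep(\emptyset)$.

\emph{Step 1: bases.} Apply \cref{lem:basis} to test 1. After a change of frame,
\begin{equation}\label{eq:dummy}
\Delta(\psi_d,\ket d)\le x_1 .
\end{equation}
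In test 2, conditioned on $\delta$, the state is $\psi_{\delta+4r}$ with $r$ uniform, and the Processor must identify $r$. In each residue class of $\Z_8^V$ modulo $4$, take the $\delta$ with the smallest failure probability and apply \cref{lem:basis}. This gives vectors $e_\theta$ as in \cref{lem:fold}, with $\Delta(\psi_\theta,e_\theta)\le x_2$.

\emph{Step 2: phases.} By \cref{lem:replace}, the hypotheses of \cref{lem:fold} hold with $\alpha=x_1+x_3$ and $\beta=x_2+x_4$. Absorb the diagonal unitary into the frame, which preserves \cref{eq:dummy}. Since $2\sqrt3$ and $1+2\sqrt2$ are less than $4$,
\begin{equation}\label{eq:Delta0}
\Delta_0:=\Delta\big(\psi_\theta,\ket{+_{m\theta}}\big)\le4(x_1+x_2+x_3+x_4)+\kappa_N\le\Gamma .
\end{equation}

\emph{Step 3: the multiplier.} Suppose $m\in\{3,5\}$. For given $\delta$, let $\{M_b\}$ be the POVM of $\Read(\emptyset)$, and let $\Pi_b$ project onto $\ket{+_{m\delta+4b}}$. Replace $\psi_\theta$ by $\ket{+_{m\theta}}$. As $4m\equiv4\pmod8$, test 2 now fails with probability
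\[
\E_\delta\frac1D\sum_b\tr M_b(I-\Pi_b)\le(x_2+\Delta_0)^2 .
\]
In test 5, conditioned on $\delta$, the state is $\chi_r=\ket{+_{m(\delta-\mathbf1)+4r}}$ with $r$ uniform, where $\mathbf 1$ is the all-ones vector. These states average to $I/D$. Write $b\approx r$ if the answer $b$ passes. Splitting $\chi_r=(I-\Pi_b)\chi_r+\Pi_b\chi_r$ gives
\[
\Big(\E\sum_{b\approx r}\|M_b^{1/2}\chi_r\|^2\Big)^{1/2}
\le x_2+\Delta_0+\Big(\E\sum_{b\approx r}\|\Pi_b\chi_r\|^2\Big)^{1/2}.
\]
When $\chi_r$ is measured with $\{\Pi_b\}$, each $b_v$ equals $r_v$ independently with probability $\cos^2(m\pi/8)=\sin^2(\pi/8)$. So the last term is at most $2^{-N/4}$, by \cref{eq:chernoff}. Returning to the actual states costs another $\Delta_0$. The square roots of the passing and failing probabilities sum to at least $1$, and $2^{-N/4}\le\kappa_N/6$. With \cref{eq:Delta0} we obtain
\[
1\le x_5+x_2+2\Delta_0+2^{-N/4}\le\tfrac94\Gamma,
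\]
a contradiction. Hence $m\in\{1,7\}$. Complex conjugation fixes $\ket d$ and maps $\ket{+_{7\theta}}$ to $\ket{+_\theta}$, so after a change of frame $m=1$. This proves the claim for $\Prep(\emptyset)$.

\emph{Step 4: trap states.} For given $i$ and $\delta\in\Z_8^{V_i}$, let $\{M_b\}$ be the POVM of $\Read(J_i)$. Let $P_b$ project the qubits in $J_i$ onto the corresponding bits of $b$. Let $P'_b$ project each $v\in V_i$ onto $\ket{+_{\delta_v+4b_v}}$. On ideal states, tests 6 and 7 fail with probabilities
\[
\E_{i,\delta}\frac1D\sum_b\tr M_b(I-P_b)\le(x_1+x_6)^2,
\qquad
\E_{i,\delta}\frac1D\sum_b\tr M_b(I-P'_b)\le(\Delta_0+x_7)^2,
\]
where we used \cref{lem:replace}. The projectors commute, so $\Pi_b=P_bP'_b$ satisfies $I-\Pi_b\le(I-P_b)+(I-P'_b)$.

In test 8, conditioned on $i$ and $\delta$, the passing answer $b=(d,r)$ is uniform. It determines the instruction $s$, and $\Pi_b=\proj s$. Moreover,
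\[
\|(I-\Pi_b)\psi_s\|
\le\|(I-\Pi_b)M_b\psi_s\|+\|(I-M_b)\psi_s\|
\le\sqrt{\tr M_b(I-\Pi_b)}+\sqrt{\bra{\psi_s}(I-M_b)\ket{\psi_s}} .
\]
Taking root mean squares and using \cref{eq:Delta0},
\[
\Delta(\psi_s,\ket s)\le(x_1+x_6)+(\Delta_0+x_7)+x_8\le\Gamma . \qedhere
\]
\end{proof}

\subsection{From Secret-Independency to Soundness}
\label{sec:traps}

\begin{lemma}\label{lem:traps}
Let $\mathcal E$ be a channel independent of $s$. Suppose that $\Delta\big(\rho_s,\mathcal E(\proj s)\big)\le\Gamma$, both for $\Prep(\emptyset)$ and for $\Prep(J_i)$ with uniform $i$. Then
\[
\sqrt W\le\sqrt p+\sqrt k\,x_9+(1+\sqrt k)\,\Gamma .
\]
\end{lemma}

\begin{proof}
By \cref{lem:replace}, it suffices to prove $\sqrt W\le\sqrt p+\sqrt k\,x_9$ when $\rho_s=\mathcal E(\proj s)$. We absorb $\mathcal E$ into the Processor. Let $\{M^\delta_b\}_b$ be its POVM in $\Pattern$ when the angles it receives are $\delta\in\Z_8^V$, and define
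\[
Q=\E_\delta\frac1D\sum_bR_{\delta+4b}^\dagger M^\delta_bR_{\delta+4b}.
\]
This operator is positive and has trace $1$.

In a computation round, the decoded outcomes equal $\sigma$ with probability $\E_{\theta,r}\bra{+_\theta}M^\delta_b\ket{+_\theta}$, where $b=\sigma\oplus r$ and $\delta=\theta+\phi(\sigma)+4r$. For fixed $\sigma$ the pair $(\delta,b)$ is uniform, and $\theta=\delta+4b-\phi(\sigma)-4\sigma$. Therefore
\[
\Pr[\sigma]=\bra{+_{\phi(\sigma)+4\sigma}}\,\overline Q\,\ket{+_{\phi(\sigma)+4\sigma}},
\]
where the bar denotes complex conjugation. This is the distribution obtained by running the pattern on $\overline Q$ in place of $\ket G$. Since $\ket G$ is real, \cref{lem:replace} gives
\begin{equation}\label{eq:Q}
\sqrt W\le\sqrt p+\sqrt{1-\bra GQ\ket G}.
\end{equation}

In test 9 with colour $i$, put $\sigma=b\oplus r$ on $V_i$. The rotations act on $\ket d$ only by a phase, so the same substitution gives
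\[
\Pr[d,\sigma]=\tr\Big[Q\,\big(\proj d\otimes\proj{+_{4\sigma}}\big)\Big].
\]
This is the distribution obtained by measuring $Z$ on $J_i$ and $X$ on $V_i$ in the state $Q$. The test therefore passes with probability $\tr QS_i$, where $S_i=\prod_{v\in V_i}(I+K_v)/2$. The projectors $S_i$ commute and their product is $\proj G$. Hence
\[
1-\bra GQ\ket G\le\sum_i\tr Q(I-S_i)=kx_9^2,
\]
and \cref{eq:Q} completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{prop:round}]
For each $s$ independently, pick an eigenvector of $\rho_s$ with probability equal to its eigenvalue. This expresses the Source as a mixture of pure Sources, and $W$ and $f$ as the corresponding averages. The claimed bound on $W$ is concave in $f$, so by Jensen's inequality we may assume the Source is pure.

Let $\Gamma$ be as in \cref{thm:rigidity}. Since $f=\sum_jc_jx_j^2/22$ and $\sum_jc_j=22$, Cauchy--Schwarz gives $\Gamma+x_9\le22\sqrt f+\kappa_N$. If $\Gamma\ge4/9$, the right-hand side of \cref{eq:round} is at least $4(1+\sqrt2)/9>1$, and there is nothing to prove. Otherwise, after a change of frame, \cref{thm:rigidity} lets us apply \cref{lem:traps} with the identity channel. This gives \cref{eq:round}.
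\end{proof}

\section{Limits of the Assumptions}
\label{sec:limits}

\subsection{Traps without Calibration}

Call \cref{prot:main} \emph{trap-only} if every test round runs test 9. Up to the scheduling of rounds, this is the protocol of \cite{source}. We determine how much secret dependency it can withstand.

Say that a product Source has \emph{dependency at most $\iota$} if, for each vertex, there is a single-qubit channel whose outputs on the ideal states have average fidelity at least $1-\iota$ with the prepared states. We require this both for the eight rotated states and for the two dummy states.

\begin{proposition}\label{prop:tight}
\begin{enumerate}
\item[(a)] If in every round the Source has dependency at most $\iota$, the trap-only protocol has soundness error $e^{-\Omega(n)}$ whenever $\sqrt p+\sqrt{kw}+(1+\sqrt k)\sqrt{N\iota}<1/\sqrt2$.
\item[(b)] For every $N\ge6$ divisible by $3$, there are a pattern with $p=0$ and $k=2$, and a device of dependency at most $5/N$, such that no trap ever fails and a wrong output is accepted with probability $1-e^{-\Omega(n)}$.
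\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fidelity is multiplicative and the secrets of different vertices are independent given $J$. So \cref{lem:traps} applies with $\Gamma=\sqrt{N\iota}$, and \cref{lem:many} gives the claim.

(b) Let the device realise every odd angle with an excess rotation $\xi\in(0,\pi/2)$, in preparation and measurement alike, where $\sin^2\xi=5/N$. Each state has infidelity at most $\sin^2(\xi/2)\le5/N$. On a trap, $\delta_v$ and $\theta_v$ have the same parity, so the two errors cancel and the trap passes.

Take $N/3$ disjoint paths on three vertices. On each path use $\phi_1=1$, $\phi_2=0$ and $\phi_3=4\sigma_1-(-1)^{\sigma_2}$. Ideally, the first two measurements leave the third qubit in $\ket{+_{\phi_3}}$, so $\sigma_3=0$. Let $y$ be the OR of the bits $\sigma_3$ of all paths, so that $y^*=0$.

On the faulty device the effective angles at the two ends of a path are shifted by $\pm\xi$. The signs are independent and uniform, being set by the parities of $\theta_1$ and $\theta_3$. Each path therefore gives $\sigma_3=1$ independently with probability $\frac12\sin^2\xi$. Thus $W\ge1-e^{-5/6}>1/2$, and the majority is wrong except with exponentially small probability.
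\end{proof}

Part (a) is a round-by-round bound in the spirit of \cite{AKG}. It recovers the $25\%$ threshold of \cite{source} when $\iota=p=0$ and $k=2$. Together, the two parts show that traps alone tolerate a dependency of order $1/N$ in infidelity and no more. The fault in part (b) is an ordinary miscalibration of one pulse, and it also defeats the protocol of \cite{source} as stated there. \Cref{thm:main} needs no bound on $\iota$ for soundness.

The offset in test 5 is also needed in our protocol. A device which multiplies every angle by $5$ passes the other eight tests with certainty. Yet it reverses the bias of an isolated qubit measured at angle $\pi/4$.

\subsection{Leakage from the Register}

Assumption 2 is stable under small leakage. Suppose each $\rho_s$ lives on a larger space, with weight at most $\ell$ outside a fixed $N$-qubit register. Its normalised projection onto the register has fidelity at least $1-\ell$ with it. By \cref{lem:replace}, projecting changes $\sqrt W$ and $\sqrt f$ by at most $\sqrt\ell$ each. So the soundness statement of \cref{thm:main} holds with $\kappa_N+23\sqrt\ell$ in place of $\kappa_N$.

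One extra bit from the Source, however, breaks the protocol. If that bit says whether $J=\emptyset$, the Processor can recognise the computation rounds among the $\Pattern$ requests and cheat only in those.

When physical qubits are reset and reused, as in the experiments of \cite{source}, the $N$ qubits of Assumption 2 are the $N$ successive preparations. The assumption then requires that secret-dependent noise does not act on qubits already handed to the Processor.

\section{Conclusion}
\label{sec:conclusion}

We have shown that on-chip verification does not need secret-independent noise as a hypothesis. A bound on the dimension of the prepared register suffices, even when the noise depends jointly on all preparation secrets. The protocol keeps the qubit count, the exponential soundness and the size-independent number of rounds of the trap-based scheme, and it needs no separate tomography.

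The tolerated failure rate is constant but small, and it is far below the rates reported on hardware in \cite{source}. It is also a rate per round and not per gate, so the protocol is not fault-tolerant. Our constants are not optimised, and finding the best threshold under a dimension bound is the natural next question. Another is whether the calibration rounds can be run with the entangling gates of the target graph alone.

\appendix

\section{Analysis of the Fold Routine}
\label{app:fold}

We prove \cref{lem:fold}. Put $\zeta=8/9$ and $\eta=\alpha^2+2(\alpha+\beta)^2$, and write $\|\cdot\|_2$ for the Frobenius norm. The hypothesis on the vectors $e_\theta$ gives
\begin{equation}\label{eq:mixed}
\E_\theta\proj{e_\theta}=I/D .
\end{equation}

\subsection{Reduction to Pairs of Basis States}

For given $a$, the Processor's first answer names a pair $C=\{z,z\oplus a\}$. Let $M_C$ be its POVM element, and let $\Pi_C$ project onto the span of the pair. Failure in test 3 gives
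\begin{equation}\label{eq:pair}
\E_a\frac1D\sum_C\tr M_C(I-\Pi_C)\le\alpha^2 .
\end{equation}
Let $M^\delta_{C,b}$ be the element for both answers when the angle sent is $\delta$, so that $M^\delta_{C,0}+M^\delta_{C,1}=M_C$. For $t\in\Z_8$ define
\[
B_C(t)=\tfrac12\big(M^t_{C,1}+M^{t+4}_{C,0}\big),
\qquad
O_C(t)=M_C-2B_C(t).
\]
Then $0\le B_C(t)\le M_C$, so $O_C(t)$ is a Hermitian contraction, and $O_C(t+4)=-O_C(t)$. Let $t_C$ be the angle in \cref{eq:t}. Failure in test 4 gives $\E_{a,\theta}\sum_C\|B_C(t_C)^{1/2}e_\theta\|^2\le\beta^2$. By \cref{eq:mixed,eq:pair},
\[
\E_{a,\theta}\sum_C\|B_C(t_C)^{1/2}(I-\Pi_C)e_\theta\|^2\le\alpha^2,
\qquad
\E_{a,\theta}\sum_C\bra{e_\theta}\Pi_CM_C\Pi_C\ket{e_\theta}\ge1-\alpha^2 .
\]
Minkowski's inequality gives $\E_{a,\theta}\sum_C\|B_C(t_C)^{1/2}\Pi_Ce_\theta\|^2\le(\alpha+\beta)^2$, and hence
\begin{equation}\label{eq:bias}
\E_{a,\theta}\sum_C\bra{e_\theta}\Pi_CO_C(t_C)\Pi_C\ket{e_\theta}\ge1-\eta .
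\end{equation}

Each pair $C=\{z,z'\}$ of distinct strings occurs for exactly one $a$. We have $t_C=\epsilon\,\theta\cdot(z-z')$, where the sign $\epsilon=\pm1$ depends only on the ordered pair $(z,z')$. Define
\[
h_{zz'}(t)=\bra zO_C(\epsilon t)\ket{z'},
\qquad
l_{zz'}(t)=\bra zO_C(\epsilon t)\ket z,
\qquad
h_{zz}=l_{zz}=0 .
\]
These functions satisfy $|h_{zz'}(t)|^2+l_{zz'}(t)^2\le1$ and $h_{z'z}(t)=\overline{h_{zz'}(-t)}$. They change sign under $t\mapsto t+4$, so only odd frequencies occur in them:
\[
h_{zz'}(t)=\sum_{m\text{ odd}}\hat h_{zz'}(m)\,\omega^{mt},
\qquad
l_{zz'}(t)=\sum_{m\text{ odd}}\hat l_{zz'}(m)\,\omega^{mt}.
\]
All sums over $m$ below run over $\{1,3,5,7\}$. Define a Hermitian matrix $H_\theta$ and a diagonal matrix $L_\theta$ by
\[
\bra zH_\theta\ket{z'}=\frac1D\,h_{zz'}\big(\theta\cdot(z-z')\big),
\qquad
\bra zL_\theta\ket z=\frac1D\sum_{z'}l_{zz'}\big(\theta\cdot(z-z')\big).
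\]
Then $D(H_\theta+L_\theta)=\sum_{a\ne0}\sum_C\Pi_CO_C(t_C)\Pi_C$. There are $D-1$ choices of $a$, so \cref{eq:bias} implies
\begin{equation}\label{eq:HL}
\E_\theta\bra{e_\theta}H_\theta\ket{e_\theta}+\E_\theta\bra{e_\theta}L_\theta\ket{e_\theta}\ge1-\eta-1/D .
\end{equation}
Let $\nu^2=\E_{z,z',t}\,l_{zz'}(t)^2$, with $z,z',t$ independent and uniform. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\E_{z,z'}\sum_m|\hat l_{zz'}(m)|^2=\nu^2,
\qquad
\E_{z,z'}\sum_m|\hat h_{zz'}(m)|^2\le1-\nu^2 .
\end{equation}

\subsection{The Diagonal Term}

For each $z$, the numbers $P_z(\theta)=4^{-N}|\langle z|e_\theta\rangle|^2$ form a probability distribution on $\Z_8^V$. Under it $\theta\bmod4$ is uniform, because each residue class labels an orthonormal basis. Put $\chi_{zz'}(m)=\E_{\theta\sim P_z}\omega^{m\theta\cdot(z-z')}$. Then
\[
\E_\theta\bra{e_\theta}L_\theta\ket{e_\theta}=\E_{z,z'}\sum_m\hat l_{zz'}(m)\chi_{zz'}(m).
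\]
Draw $\theta$ and $\theta'$ independently from $P_z$. Averaging over the bits of $z'$ gives
\[
\E_{z'}|\chi_{zz'}(m)|^2\le\E_{\theta,\theta'}\prod_v\left|\frac{1+\omega^{m(\theta'_v-\theta_v)}}2\right| .
\]
The residues of $m(\theta'_v-\theta_v)$ modulo $4$ are independent and uniform. For residues $0,1,2,3$, the factor is at most $1$, $\cos\frac\pi8$, $\cos\frac\pi4$ and $\cos\frac\pi8$ respectively. The mean of these four numbers is $0.8887\ldots<\zeta$, so the right-hand side is at most $\zeta^N$. By Cauchy--Schwarz and \cref{eq:parseval},
\begin{equation}\label{eq:diag}
\E_\theta\bra{e_\theta}L_\theta\ket{e_\theta}\le2\nu\,\zeta^{N/2}.
\end{equation}

\subsection{The Off-Diagonal Term}

Let $A_m$ be the Hermitian matrix with entries $\hat h_{zz'}(m)/D$. Then
\[
H_\theta=\sum_mA_{m,\theta},
\qquad
A_{m,\theta}=R_{m\theta}A_mR_{m\theta}^\dagger .
\]
By \cref{eq:parseval}, $\sum_m\|A_m\|_2^2\le1-\nu^2$. Also $\bra zA_m^2\ket z\le1/D$, since $|\hat h_{zz'}(m)|\le1$.

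Different frequencies have almost orthogonal ranges. Indeed, for $m\ne m'$,
\[
\E_\theta\|A_{m,\theta}A_{m',\theta}\|_2^2
=\sum_{z,z'}\bra zA_m^2\ket{z'}\bra{z'}A_{m'}^2\ket z\;\E_\theta\,\omega^{(m-m')\theta\cdot(z-z')}
\le\frac1D .
\]
The terms with $z\ne z'$ vanish, because $z-z'$ then has an entry $\pm1$.

Define the density matrices $E_m=\E_\theta R_{m\theta}^\dagger\proj{e_\theta}R_{m\theta}$, and let $\mu$ be the largest eigenvalue among all four. Each of the twelve cross terms in $H_\theta^2$ contributes at most $D^{-1/2}$ on average. Hence
\begin{equation}\label{eq:off}
\big(\E_\theta\bra{e_\theta}H_\theta\ket{e_\theta}\big)^2
\le\E_\theta\bra{e_\theta}H_\theta^2\ket{e_\theta}
\le\sum_m\tr E_mA_m^2+\frac{12}{\sqrt D}
\le\mu(1-\nu^2)+\frac{12}{\sqrt D}.
\end{equation}
Combining \cref{eq:HL,eq:diag,eq:off} and applying Cauchy--Schwarz,
\[
1-\eta-\frac1D-\frac{\sqrt{12}}{D^{1/4}}
\le\sqrt\mu\sqrt{1-\nu^2}+2\zeta^{N/2}\nu
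\le\sqrt{\mu+4\zeta^N}
\le\frac{1+\mu+4\zeta^N}2 .
\]
Since $D^{-1}\le D^{-1/4}\le\zeta^N$ and $2+2\sqrt{12}+4<13$, it follows that
\begin{equation}\label{eq:mu}
1-\mu\le2\eta+13\zeta^N .
\end{equation}

\subsection{The Diagonal Unitary}

Choose $m$ and a unit vector $\varphi$ with $E_m\varphi=\mu\varphi$. By \cref{eq:mixed}, every diagonal entry of $E_m$ is $1/D$. Since $\mu\proj\varphi\le E_m$, all entries of $u=\sqrt{\mu D}\,\varphi$ have modulus at most $1$. The function
\[
u\longmapsto\frac1D\,u^\dagger E_mu=\E_\theta\big|\bra{e_\theta}\operatorname{diag}(u)\ket{+_{m\theta}}\big|^2
\]
is convex and equals $\mu^2$ at this point. It is therefore at least $\mu^2$ at some $u$ whose entries all have modulus $1$. For the unitary $U=\operatorname{diag}(u)$, \cref{eq:mu} gives
\[
\Delta\big(e_\theta,U\ket{+_{m\theta}}\big)^2\le1-\mu^2\le4\eta+26\zeta^N .
\]
Finally, $\sqrt\eta\le\sqrt3\,\alpha+\sqrt2\,\beta$ and $\sqrt{26}\,\zeta^{N/2}\le\kappa_N$. This proves \cref{lem:fold}. \qed

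\section{From One Round to Many}
\label{app:many}

\begin{lemma}\label{lem:many}
Let $\Phi$ be nonnegative, nondecreasing and concave on $[0,1]$, differentiable at $w\in(0,1)$, and such that $\gamma=\frac12-\Phi(w)>0$. Suppose that $W\le\Phi(f)$ in every round, conditioned on every history. Then the decision rule of \cref{prot:main} accepts a wrong output with probability at most $\exp(-\gamma^2wn/9)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Phi'(w)$, $\Lambda'=\Lambda+\gamma/(2w)$ and $\lambda=\gamma w/3$. Concavity gives $\Lambda w\le\Phi(w)\le\frac12$. Hence $\Lambda'\le3/(4w)$ and $2\lambda\Lambda'^2\le\Lambda'-\Lambda$. The tangent to $\Phi$ at $w$ gives $W-\frac12-\Lambda f\le-\gamma-\Lambda w$.

Give a round the score $S=1$ for a wrong computation, $S=-1$ for a correct one, $S=-2\Lambda'$ for a failed test, and $S=0$ for a passed test. Conditioned on the history, $\E S=W-\frac12-\Lambda'f$ and $\E S^2=\frac12+2\Lambda'^2f$. Using $e^x\le1+x+x^2$ for $x\le1$,
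\[
\E e^{\lambda S}
\le1+\lambda\big(W-\tfrac12-\Lambda f\big)+\frac{\lambda^2}2
\le\exp\Big(-\lambda(\gamma+\Lambda w)+\frac{\lambda^2}2\Big).
\]
If a wrong output is accepted, most computation rounds are wrong and at most $wn/2$ tests fail. The total score is then at least $-\Lambda'wn=-n(\Lambda w+\gamma/2)$. Iterating the conditional bound over the rounds and applying Markov's inequality, this has probability at most
\[
\exp\big(-n\lambda(\gamma-\lambda)/2\big)\le\exp(-\gamma^2wn/9). \qedhere
\]
\end{proof}

\end{document}
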